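\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\dw}{d_{\mathrm W}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A Universal Interworld Potential\\ and the Quantization of Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

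\begin{abstract}
Many interacting worlds (MIW) theory replaces a quantum state by $N$ classical particles coupled through an interworld potential. \citet{MPS} raised the question of whether one such potential could yield every energy level as a limit of local minima. We construct a potential that does so. It is explicit and real-analytic, and it depends only on $N$ and the dimension. For a wide class of confining external potentials, in any dimension, the limits of its stable configurations are exactly the densities of the real eigenfunctions of the Schr\"odinger operator. The energies per world converge to the eigenvalues, and both convergences have a polynomial rate. We also prove three obstructions. The original MIW oscillator has no excited equilibrium. No translation-invariant potential can stabilize all eigenstates. For any potential with the correct spectrum, the barrier per world around a simple excited level tends to zero.
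\end{abstract}

\section{Introduction}

\citet{HDW} suggested replacing the wave function by $N$ classical particles, called worlds, which obey Newton's law and act on one another through an interworld potential. Quantum mechanics is expected to emerge from this MIW model as $N\to\infty$. For worlds $x_1>\dots>x_N$ on the line, their potential is
\begin{equation}\label{U0}
U_0(\bx)=\sum_{n=1}^N\Big(\frac1{x_{n+1}-x_n}-\frac1{x_n-x_{n-1}}\Big)^2,\qquad x_0=\infty,\quad x_{N+1}=-\infty .
\end{equation}
\citet{ML} proved that the empirical distribution of the minimizer of $U_0(\bx)+\sum x_n^2$ tends to the standard normal law, which is the ground state of the quantum oscillator. \citet{CT} found the sharp rate.

The other stationary states of the oscillator have densities
\begin{equation}\label{pk}
p_k(x)=\frac{{\rm He}_k(x)^2}{k!}\,\frac{e^{-x^2/2}}{\sqrt{2\pi}},
\end{equation}
where ${\rm He}_k$ is the $k$th Hermite polynomial. \citet{MPS} describe their initial hope that all the $p_k$ would arise from local minima for a single, universal interworld potential. Finding this intractable for $U_0$, they designed a separate potential for $k=1$, with the node built in, and proved convergence by Stein's method. \citet{MS} treated multidimensional oscillators using spherical coordinates. For every $k$, \citet{LS} constructed configurations that converge to $p_k$. These are defined in terms of $p_k$, and for $k\ge1$ they are not equilibria; exact critical points and non-harmonic potentials were left open. In numerical work, \citet{HHWD} imposed nodes by hand, and \citet{GHW} modelled the node of the first excited state with higher-order potentials. As far as we know, no level-independent potential has been proved to have an excited state.

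In this article we construct a universal potential $U_N$ on $(\R^d)^N$, for every $d\ge1$. Given a confining potential $V$, we prove two statements about the local minima of $U_N(\bx)+\sum V(x_n)$ (Theorem~\ref{main}):
\begin{itemize}
\item every local minimum with bounded energy per world is close to a real eigenfunction of $-\Delta+V$, both in distribution and in energy;
\item every real eigenfunction is approximated in this way by a nondegenerate local minimum.
\end{itemize}
Nothing is assumed about nodal sets or multiplicities. The potential also meets the two requirements of \citet[Section II\,D]{HDW}: its value approximates the quantum energy, and its gradient approximates Bohm's force (Proposition~\ref{consistent}).

There are two difficulties. First, the quantum energy of a density $\rho$ at rest, $\int|\nabla\sqrt\rho|^2+V\rho$, is convex in $\rho$. Its only local minimum is the ground state, because it can always be lowered by filling in a node. Second, the balance between the classical force and Bohm's force has many weak solutions that come from no eigenfunction (Remark~\ref{spurious}). This is a static form of the objection of \citet{Wall} to hydrodynamic formulations of quantum mechanics. A universal potential must protect the true nodes without protecting the false ones.

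Our potential assigns the worlds to a fine grid at a quadratic cost. It then charges a roughness penalty on a square root of the resulting histogram, with signs chosen to make the penalty small. A small curvature term in the penalty makes the root change sign across a true node. The grid supplies a vanishing amount of static friction, which is enough to turn saddle points into minima. Several ingredients have precedents. The penalty is that of \citet{GG}. Optimizing over wave functions with a given density is the constrained search of \citet{Levy}, which \citet{Gor} extended to stationary states. Energies of point clouds are defined through a quadratic transport cost by \citet{GMN}, among others. Our construction of minima uses a perturbed minimization in the spirit of \citet{Eke}.

The grid may look artificial, but its two main effects cannot be avoided. Any potential that stabilizes all eigenstates must break translation invariance (Proposition~\ref{translation}). Any potential with the correct spectrum can surround a simple excited level only by a barrier whose height per world tends to zero (Proposition~\ref{barrier}). Our results concern stationary states, and we do not prove convergence of the time evolution. The rate we obtain is slow, and we have not tried to optimize it.

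Section~2 defines the potential. Section~3 states the main theorem and proves the obstructions. Section~4 proves the theorem and Proposition~\ref{consistent}.

\section{An interworld potential for all energy levels}

Let $\R^d$ be the configuration space of one world. In units with mass $1$ and $\hbar^2=2$, the Schr\"odinger operator is $\cS=-\Delta+V$. The MIW Hamiltonian is $\frac12|\mathbf p|^2+H_N(\bx)$, where
\[
H_N(\bx)=U_N(\bx)+\sum_{n=1}^NV(x_n),\qquad \bx=(x_1,\dots,x_N)\in(\R^d)^N .
\]
We write $\PP_\bx$ for the empirical distribution of the $x_n$. Throughout, $N$ is large and $C$ denotes a constant independent of $N$. Set
\[
a=N^{-1/(d+10)},\quad R=\log N,\quad \eta=a^{1/20},\quad \delta=a/\eta,\quad \beta=a^{1/18},\quad T=N^{-3}.
\]
The grid is $\Lambda=a\mathbb Z^d\cap[-R,R]^d$, and $M$ is its cardinality. We have
\begin{equation}\label{scales}
M/N\le(3R)^da^{10},\qquad \beta/\eta\to0,\qquad \delta^{1/16}/\beta\to0 ,
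\end{equation}
and $R^pa^q\to0$ for all $p,q>0$.

A \emph{grid function} is a real function $\phi$ on $a\mathbb Z^d$ that vanishes off $\Lambda$. We identify it with the step function equal to $\phi(j)$ on the cube of side $a$ centred at $j$. The norm and inner product of $L^2(\R^d)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. If $\|\phi\|=1$, then $\mu_\phi$ is the probability measure with mass $a^d\phi(j)^2$ at $j$. Let $\tau_i$ be translation by $a$ in the $i$th coordinate, and put
\[
D_i=\frac{\tau_i-1}a,\qquad D=(D_1,\dots,D_d),\qquad \Delta_a=-\sum_iD_i^*D_i,\qquad A=-\Delta_a+\beta\Delta_a^2 .
\]
The roughness of $\phi$ is
\[
Q(\phi)=\langle\phi,A\phi\rangle=\|D\phi\|^2+\beta\|\Delta_a\phi\|^2 .
\]

\begin{definition}
A pair $\alpha=(\by,\phi)$ is \emph{admissible} if $\by\in\Lambda^N$, each site $j\in\Lambda$ has occupation number $N_j=\#\{n:y_n=j\}\ge1$, and $\phi$ is a grid function with
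\[
\phi(j)=\pm\sqrt{N_j/(Na^d)},\qquad j\in\Lambda .
\]
The signs are arbitrary. Let $\cA$ be the set of admissible pairs, and define
\begin{equation}\label{UN}
B_\alpha(\bx)=\frac{|\bx-\by|^2}{2\delta}+NQ(\phi),\qquad
U_N(\bx)=-T\log\Big(\frac1{|\cA|}\sum_{\alpha\in\cA}e^{-B_\alpha(\bx)/T}\Big).
\end{equation}
\end{definition}

The function $U_N$ is nonnegative, real-analytic and symmetric in the worlds. It involves neither $V$ nor an energy level. Since $|\cA|\le(2M)^N$, we have $T\log(2|\cA|)\le1/N$, so
\begin{equation}\label{softmin}
\min_\alpha B_\alpha\le U_N\le\min_\alpha B_\alpha+1/N .
\end{equation}
The exponential average serves only to smooth this minimum. Give $\alpha$ the probability $\pi_\alpha\propto e^{-B_\alpha(\bx)/T}$, and let $\bar\by$ and $\Sigma$ be the mean and covariance matrix of $\by$ under $\pi$. Then
\begin{equation}\label{derivs}
\nabla U_N=\frac{\bx-\bar\by}\delta,\qquad \nabla^2U_N=\frac{\rm Id}\delta-\frac{\Sigma}{T\delta^2}.
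\end{equation}
Moving a world by one grid step costs about $a^2/\delta=a\eta$. Thus $\eta$ is the strength of the friction mentioned in the Introduction.

For a probability measure $\mu$, let $I(\mu)=\|\nabla u\|^2$ if $\mu=u^2dx$ with $0\le u\in H^1(\R^d)$, and let $I(\mu)=\infty$ otherwise. This is one quarter of the Fisher information. The next result, proved in Section~\ref{sec:force}, identifies the large-$N$ energy and force.

\begin{proposition}\label{consistent}
Let $\mu$ be a probability measure on $\R^d$, and let $\bx=\bx^N$ be configurations with $\PP_\bx\to\mu$ weakly.
\begin{enumerate}
\item[\rm(a)] We have $\liminf U_N(\bx)/N\ge I(\mu)$. For every $\mu$ there is such a sequence with $U_N(\bx)/N\to I(\mu)$.
\item[\rm(b)] Suppose that $\mu=u^2dx$ with $u\ge0$, that $U_N(\bx)/N\to I(\mu)<\infty$, and that all $x_n$ lie in $[-2R,2R]^d$. Then for every $\xi\in C_c^\infty(\R^d;\R^d)$,
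\begin{equation}\label{force}
\frac1N\sum_n\xi(x_n)\cdot\nabla_{x_n}U_N(\bx)\to-\int\big(2\nabla u\cdot(\nabla\xi)\nabla u+u\nabla u\cdot\nabla\dv\xi\big).
\end{equation}
\end{enumerate}
\end{proposition}

For smooth positive $u$, the limit in \eqref{force} equals $\int\xi\cdot\nabla(-\Delta u/u)\,d\mu$. Here $-\Delta u/u$ is the quantum potential of \citet{Bohm}.

\begin{remark}\label{spurious}
Balance of forces alone does not quantize the energy. Take $d=1$ and cut the line at any point $z$. On each half-line take the positive Dirichlet ground state of $\cS$, and scale the two pieces so that their slopes at $z$ have equal modulus. For the resulting normalized function $u$, the right side of \eqref{force} is $-\int\xi V'u^2$, so the forces balance for every $z$. But the two Dirichlet eigenvalues agree for only one $z$. The main theorem excludes all the other densities.
\end{remark}

\section{Stable configurations and eigenstates}

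Let $\cV$ be the class of smooth $V\colon\R^d\to\R$ with the following properties: $V(x)\to\infty$ as $|x|\to\infty$; $V$ and each of its derivatives have at most polynomial growth; and $x\cdot\nabla V(x)\ge-C(1+|x|^2)$. It contains the harmonic and anharmonic oscillators and the usual multiple wells.

For $V\in\cV$, the operator $\cS$ has an orthonormal basis of real eigenfunctions $e_0,e_1,\dots$, with eigenvalues $E_0<E_1\le\cdots\to\infty$. An \emph{eigenstate} is a pair $(E,\psi)$ with $\psi$ real, $\|\psi\|=1$ and $\cS\psi=E\psi$. We use two standard facts about eigenfunctions.
\begin{itemize}
\item They are smooth, and they and their derivatives are $O(e^{-c|x|})$ for every $c>0$. This follows from \citet{Agmon} and interior elliptic estimates.
\item A nonzero eigenfunction is nonzero almost everywhere. Otherwise it would vanish to infinite order at a density point of its zero set, contrary to the unique continuation theorem of \citet{Aron}.
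\end{itemize}

We call $\bx$ \emph{stable} if it is a local minimizer of $H_N$. The Wasserstein distance is
\[
\dw(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu:\ f\text{ is $1$-Lipschitz}\Big\}.
\]

\begin{theorem}\label{main}
Let $d\ge1$ and $V\in\cV$, and let $U_N$ be given by \eqref{UN}.
\begin{enumerate}
\item[\rm(i)] For each $c<\infty$ there is a constant $C$ such that, for all large $N$ and every stable $\bx$ with $H_N(\bx)\le cN$, some eigenstate $(E,\psi)$ satisfies
\begin{equation}\label{rate}
\Big|\frac{H_N(\bx)}N-E\Big|+\dw(\PP_\bx,\psi^2dx)\le C(\log N)^2N^{-1/(20d+200)} .
\end{equation}
\item[\rm(ii)] For each eigenstate $(E,\psi)$ there is a constant $C$ such that, for all large $N$, some stable $\bx$ satisfies \eqref{rate} and has $\nabla^2H_N(\bx)$ positive definite.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:quant} and part (ii) in Section~\ref{sec:exist}. With zero momenta, the configurations in (ii) are Lyapunov stable stationary solutions of the MIW equations of motion.

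\begin{corollary}
The weak limits of the empirical distributions of stable configurations with bounded energy per world are exactly the measures $\psi^2dx$, where $(E,\psi)$ is an eigenstate. Global minimizers converge to the ground state. For $d=1$ and $V(x)=x^2/4$, the limits are exactly the densities $p_k$ in \eqref{pk}, with energies $k+\frac12$, $k\ge0$.
\end{corollary}

\begin{proof}
The eigenstates with $E\le c+1$ form a compact set, so the first claim follows from Theorem~\ref{main}. By (ii), $\min H_N/N\le E_0+o(1)$, and then (i) gives the second claim. The eigenfunctions of $-d^2/dx^2+x^2/4$ are multiples of ${\rm He}_k(x)e^{-x^2/4}$, which gives the third.
\end{proof}

We turn to the obstructions. The first shows that the original potential has no excited states. Its proof recasts the Cauchy--Schwarz argument of \citet{HDW} as an identity.

\begin{proposition}
On the set $x_1>\dots>x_N$, the only critical point of $U_0(\bx)+|\bx|^2$ is its global minimizer.
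\end{proposition}

\begin{proof}
Let $F(\bx)=\frac12|\bx|^2-\sum_{n<N}\log(x_n-x_{n+1})$. Expanding the square gives
\[
|\nabla F|^2=U_0+|\bx|^2-2(N-1).
\]
So the gradient of $U_0+|\bx|^2$ is $2(\nabla^2F)\nabla F$. Since $\nabla^2F\ge{\rm Id}$, this vanishes only where $\nabla F=0$. The function $F$ is strictly convex and tends to infinity at the boundary and at infinity, so there is exactly one such point. It minimizes $|\nabla F|^2$.
\end{proof}

In the next two propositions, $U_N$ is an arbitrary sequence of interworld potentials independent of $V$.

\begin{proposition}\label{translation}
There are $V\in\cV$ and an eigenstate $(E,\psi)$ with the following property. If each $U_N$ is invariant under simultaneous translation of the worlds, then no sequence of stable configurations has $\PP_\bx\to\psi^2dx$ weakly.
\end{proposition}

\begin{proof}
Translating a stable configuration along the first axis shows that $\int\partial_1^2V\,d\PP_\bx\ge0$. It therefore suffices to find an example with $\partial_1^2V$ bounded and $\int\psi^2\partial_1^2V<0$. We may take $d=1$, since harmonic terms can be added in the other coordinates.

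Let $p(x)=e^{s\cos2x}\sin x$. Then
\[
q:=p''/p=-1-4s-8s\cos2x+4s^2\sin^22x,\qquad \int_0^\pi q''p^2=-8\pi s+O(s^2).
\]
Fix $s>0$ so that this integral is negative. Fix a smooth positive function $g$ on $[\pi/4,\infty)$ that equals $p$ on $[\pi/4,\pi/2]$ and equals $e^{-x^2}$ on $[\pi,\infty)$. For an integer $m$, let $\psi$ be the odd function equal to $p$ on $[0,2m\pi+\pi/2]$ and to $g(x-2m\pi)$ beyond that interval. Then $V=\psi''/\psi$ lies in $\cV$, $V''$ is bounded, and $\cS\psi=0$. Also $\int\psi^2V''=4m\int_0^\pi q''p^2+O(1)$, which is negative for large $m$. Normalizing $\psi$ completes the example.
\end{proof}

\begin{proposition}\label{barrier}
Suppose that each $U_N$ is continuous and that, for every $V\in\cV$, the values $H_N/N$ at stable configurations have only eigenvalues of $\cS$ as finite limit points when $N\to\infty$. Fix $V\in\cV$ and a simple eigenvalue $E>E_0$. If $\Omega_N$ are bounded open sets with $\min_{\overline\Omega_N}H_N/N\to E$, then also $\min_{\partial\Omega_N}H_N/N\to E$.
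\end{proposition}

\begin{proof}
Otherwise $\min_{\partial\Omega_N}H_N/N\ge E+3\theta$ along a subsequence, for some $\theta>0$. Let $f\in C_c^\infty(\R^d)$. For $|t|\sup|f|\le\theta$, put
\[
m_N(t)=\min_{\bx\in\overline\Omega_N}\Big(\frac{H_N(\bx)}N+t\int f\,d\PP_\bx\Big).
\]
For large $N$ the minimum is attained inside $\Omega_N$, hence at a stable configuration for $V+tf$. The functions $m_N$ are concave and uniformly Lipschitz. A subsequence therefore converges to a continuous concave function $m$ with $m(0)=E$, and $m(t)$ is an eigenvalue of $\cS+tf$.

Let $\psi$ be a unit eigenfunction for $E$. Near $t=0$, the function $m$ must be the analytic eigenvalue branch through $E$. The second-order perturbation formula \citep{Kato} gives
\[
0\ge m''(0)=2\sum_{i:\,E_i\ne E}\frac{\langle e_i,f\psi\rangle^2}{E-E_i}.
\]
The sum is continuous in $f\psi\in L^2$, and it is positive when $f\psi$ is replaced by $e_0$. Since $\psi\ne0$ almost everywhere, the functions $f\psi$ are dense in $L^2$. This is a contradiction.
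\end{proof}

\section{The grid problem and its solutions}

\subsection{General considerations}

We first reduce stability to a finite system of inequalities between admissible pairs. Adding a constant, we assume that $V\ge0$.

For $y\in[-R,R]^d$, let $\Psi_y(x)=V(x)+|x-y|^2/(2\delta)$. A critical point $z$ of $\Psi_y$ solves $z+\delta\nabla V(z)=y$. Hence $|z|^2\le|z||y|+C\delta(1+|z|^2)$, and so $|z|\le2\sqrt dR$. On the ball of radius $3\sqrt dR$, the first and second derivatives of $V$ are bounded by a number $L\ge1$ that is polynomial in $R$. On this ball the Hessian of $\Psi_y$ lies between $0.9/\delta$ and $1.1/\delta$. Thus $\Psi_y$ has exactly one critical point $z(y)$, its global minimizer. With $V_\delta(y)=\min\Psi_y\ge0$,
\begin{equation}\label{prox}
|z(y)-y|\le\delta L,\qquad 0\le V(y)-V_\delta(y)\le\delta L^2\le\beta .
\end{equation}
The gradient of $\Psi_{y'}$ at $z(y)$ is $(y-y')/\delta$. The Hessian bounds therefore show that $\varrho(y,y')=\Psi_{y'}(z(y))-V_\delta(y')$ satisfies
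\begin{equation}\label{rem}
\frac{|y-y'|^2}{4\delta}\le\varrho(y,y')\le\frac{|y-y'|^2}\delta .
\end{equation}

Let $\cS_N$ be the compression of $A+V_\delta$ to grid functions, with $V_\delta$ evaluated at the sites. Put
\[
\cE(\phi)=\langle\phi,\cS_N\phi\rangle=Q(\phi)+a^d\sum_{j\in\Lambda}V_\delta(j)\phi(j)^2 .
\]
The symmetric matrices $A$ and $\cS_N$ have absolute row sums at most $K=Ca^{-4}$. If $x_n=z(w_n)$ for all $n$, then for every $\alpha'=(\by',\phi')\in\cA$,
\begin{equation}\label{branch}
B_{\alpha'}(\bx)+\sum_nV(x_n)=N\cE(\phi')+\sum_n\varrho(w_n,y_n').
\end{equation}

Say that a configuration $\bx$ \emph{matches} an admissible pair $(\by,\phi)$ if $\max_n|x_n-y_n|\le2\delta L$ and $|H_N(\bx)-N\cE(\phi)|\le1$. In that case, for every eigenstate $(E,\psi)$,
\begin{equation}\label{match}
\Big|\frac{H_N(\bx)}N-E\Big|+\dw(\PP_\bx,\psi^2dx)\le|\cE(\phi)-E|+CR\|\phi-\psi\|+C\delta L .
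\end{equation}
Indeed, $\PP_\by=\mu_\phi$ is within $Ca$ of $\phi^2dx$, and $\int|x||\phi^2-\psi^2|\le CR\|\phi-\psi\|$ by Cauchy--Schwarz.

\begin{lemma}\label{wells}
{\rm(a)} Every stable $\bx$ matches an admissible pair $(\by,\phi)$ such that
\begin{equation}\label{nec}
N\cE(\phi)\le N\cE(\phi')+\frac2\delta|\by-\by'|^2+\eta\qquad\text{for all }(\by',\phi')\in\cA .
\end{equation}
{\rm(b)} Suppose that an admissible pair $(\by,\phi)$ satisfies
\begin{equation}\label{suf}
N\cE(\phi)\le N\cE(\phi')+\frac1{8\delta}|\by-\by'|^2\qquad\text{for all }(\by',\phi')\in\cA .
\end{equation}
Then it is matched by a stable $\bx$ at which $\nabla^2H_N$ is positive definite.
\end{lemma}

\begin{proof}
(a) By \eqref{derivs}, the condition $\nabla H_N=0$ says that $x_n=z(\bar y_n)$ for all $n$. The condition $\nabla^2H_N\ge0$ then gives $\Sigma\le2T\delta\,{\rm Id}$, so $\operatorname{tr}\Sigma\le2d\delta/N^2$. By Markov's inequality, the pairs with
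\[
|\by-\bar\by|^2\le4d\delta/N^2
\]
have total probability at least $1/2$. One of them, $\alpha=(\by,\phi)$, has $\pi_\alpha\ge1/(2|\cA|)$. Hence $B_\alpha(\bx)\le B_{\alpha'}(\bx)+1/N$ for every $\alpha'$. By \eqref{rem} and \eqref{branch},
\[
N\cE(\phi)\le N\cE(\phi')+\frac{|\bar\by-\by'|^2}\delta+\frac1N\le N\cE(\phi')+\frac{2|\by-\by'|^2}\delta+\frac{8d}{N^2}+\frac1N .
\]
This gives \eqref{nec}. The matching follows from \eqref{softmin} and \eqref{prox}--\eqref{branch}.

(b) Let $\alpha=(\by,\phi)$ and $x_n^*=z(y_n)$. By \eqref{rem}, \eqref{branch} and \eqref{suf}, we have $B_{\alpha'}-B_\alpha\ge|\by-\by'|^2/(8\delta)$ at $\bx^*$. This difference is affine in $\bx$, with gradient $(\by-\by')/\delta$. Since $|\by-\by'|$ is either $0$ or at least $a$,
\[
B_{\alpha'}(\bx)-B_\alpha(\bx)\ge\frac{|\by-\by'|^2}{16\delta}\qquad\text{on the ball }|\bx-\bx^*|\le a/16 .
\]
On this ball the pairs with $\by'\ne\by$ have total probability at most $|\cA|e^{-a\eta/(16T)}\le e^{-N^2}$. So \eqref{derivs} gives $\nabla^2H_N\ge{\rm Id}/(2\delta)$ there. Also, on the ball,
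\[
H_N(\bx)\ge NQ(\phi)+\sum_n\Psi_{y_n}(x_n)\ge N\cE(\phi)+\frac{|\bx-\bx^*|^2}{4\delta},
\]
while $H_N(\bx^*)\le N\cE(\phi)+1/N$. Because $a^2/\delta=a\eta\gg1/N$, the minimum over the ball is attained in its interior. The minimizer matches $\alpha$.
\end{proof}

Next we record how grid functions relate to functions on $\R^d$. For a step function $h$ on $a\mathbb Z^d$, telescoping and Plancherel's identity give
\begin{equation}\label{transl}
\|h(\cdot+t)-h\|_{L^p}\le C(|t|+a)\|Dh\|_{L^p}\quad(p=1,2),\qquad \|D_iD_kh\|\le\|\Delta_ah\| .
\end{equation}
Let $\tilde h$ be $h$ convolved twice with the uniform density on $[-a,0]^d$. Then $\partial_i\tilde h$ and $\partial_i^2\tilde h$ are averages of translates of $D_ih$ and $D_i^2h$ by vectors of length $O(a)$. Therefore
\begin{equation}\label{smooth}
\|\tilde h-h\|\le Ca\|Dh\|,\qquad\|\partial_i\tilde h\|\le\|D_ih\|,\qquad\|\partial_i^2\tilde h\|\le\|\Delta_ah\| .
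\end{equation}
For a continuous function $f$, let $\Pi f$ be the grid function that agrees with $f$ on $\Lambda$.

\begin{lemma}\label{grid}
{\rm(a)} A sequence of unit grid functions $h_N$ with $\cE(h_N)\le C$ is relatively compact in $L^2$. Each limit $h$ lies in $H^1$ and has $\int Vh^2<\infty$.

{\rm(b)} For each eigenstate $(E,\psi)$,
\[
\|\Pi\psi-\psi\|\le Ca,\qquad\|\Delta_a\Pi\psi\|\le C,\qquad\|(\cS_N-E)\Pi\psi\|\le C\beta .
\]

{\rm(c)} For each unit grid function $\phi$ there is an admissible pair $(\by,\phi')$ with
\[
\|\phi'-\phi\|^2\le\int|\phi'^2-\phi^2|\le3M/N .
\]
\end{lemma}

\begin{proof}
(a) The bound \eqref{transl} controls translates, and \eqref{prox} together with $V\to\infty$ controls tails. The Kolmogorov--Riesz theorem gives compactness. Along a convergent subsequence, $D_ih_N$ is bounded and tends to $\partial_ih$ in distributions. Fatou's lemma bounds $\int Vh^2$.

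(b) Apply Taylor's formula, \eqref{prox} and the decay of $\psi$ and its derivatives. The error caused by truncation to $\Lambda$ is $O(Ke^{-cR})=O(KN^{-c})$ for every $c$.

(c) Let $m_j=a^d\phi(j)^2$. Round the numbers $(N-M)m_j$ up or down so that their sum remains $N-M$, and add $1$ to each to obtain $N_j$. Then $|N_j-Nm_j|\le2+Mm_j$. Give $\phi'$ the signs of $\phi$, choosing either sign where $\phi$ vanishes.
\end{proof}

\subsection{Quantization of the energy}\label{sec:quant}

We test \eqref{nec} against pairs whose occupation numbers differ by the transfer of one world. This gives an approximate eigenvalue equation with the same eigenvalue on all nodal domains.

\begin{lemma}\label{quasi}
If an admissible pair $(\by,\phi)$ satisfies \eqref{nec}, then $\|(\cS_N-\cE(\phi))\phi\|\le CR\eta$.
\end{lemma}

\begin{proof}
Put $s_j=\sqrt{Na^d}\,\phi(j)$, so that $s_j^2=N_j$, and let $\Phi_j=(\cS_Ns)_j/s_j$. Replacing $s$ by $s+t$ changes $N\cE$ by
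\begin{equation}\label{change}
2\sum_jt_js_j\Phi_j+\sum_jt_j(\cS_Nt)_j ,
\end{equation}
and the second sum is at most $K\sum_jt_j^2$.

Let $j\ne k$ and $N_j\ge2$. Join $j$ to $k$ by a self-avoiding path in $\Lambda$ with at most $2dR/a$ steps. Every site is occupied, so we can take one world from each site of the path except $k$ and move it one step forward. This lowers $N_j$ by one, raises $N_k$ by one, and leaves the other occupation numbers unchanged. It gives $|\by-\by'|^2\le2dRa$. Keeping all signs, we have
\[
t_j=s_j\big(\sqrt{1-1/N_j}-1\big),\qquad t_k=s_k\big(\sqrt{1+1/N_k}-1\big),
\]
so $t_j^2\le1/N_j$ and $t_k^2\le1/N_k$. Write $\theta_i^\pm=2/(1+\sqrt{1\pm1/N_i})$. Then \eqref{nec} and \eqref{change} yield
\begin{equation}\label{hop}
\theta_j^-\Phi_j-\theta_k^+\Phi_k\le K\Big(\frac1{N_j}+\frac1{N_k}\Big)+5dR\eta .
\end{equation}
Note that $\theta_i^\pm\ge4/5$ and $|\theta_i^\pm-1|\le1/N_i$.

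Let $o$ be a site with the largest occupation number, and put $\lambda=\Phi_o$. Then $N_o\ge N/M\ge2$ and $|\lambda|\le K$. Applying \eqref{hop} to transfers from $o$ and to $o$, we obtain
\[
\Phi_i\ge\lambda-C(K/N_i+R\eta)\quad\text{for all }i,\qquad \Phi_i\le\lambda+C(K/N_i+R\eta)\quad\text{if }N_i\ge2 .
\]
If $N_i=1$, we instead reverse the sign of $s_i$ and leave $\by$ unchanged. Now \eqref{nec} and \eqref{change} give $4\Phi_i\le4K+\eta$, so the upper bound holds in this case too.

Thus $|((\cS_N-\lambda)s)_i|\le C(K+R\eta|s_i|)$ at every site. Summing the squares and using \eqref{scales},
\[
\|(\cS_N-\lambda)\phi\|\le C\big(K\sqrt{M/N}+R\eta\big)\le CR\eta .
\]
The left side is minimized over $\lambda$ at $\lambda=\cE(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
Consider any sequence of stable configurations with $N\to\infty$ and $H_N\le cN$. It suffices to prove \eqref{rate} along a subsequence, with a constant that may depend on the subsequence. Let $\phi_N$ be given by Lemma~\ref{wells}(a), and put $\lambda_N=\cE(\phi_N)$. By Lemma~\ref{grid}(a), we may assume that $\phi_N\to\psi$ in $L^2$ and $\lambda_N\to E$.

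For any unit grid function $h$, any real $\lambda$ and each fixed $i$, the symmetry of $\cS_N$ and Lemma~\ref{grid}(b) give
\begin{equation}\label{test}
|E_i-\lambda|\,|\langle h,\Pi e_i\rangle|\le C_i\big(\|(\cS_N-\lambda)h\|+\beta\big).
\end{equation}
Take $h=\phi_N$ and $\lambda=\lambda_N$, and apply Lemma~\ref{quasi}. In the limit, $\psi$ is orthogonal to every $e_i$ with $E_i\ne E$. So $(E,\psi)$ is an eigenstate. Choosing $i$ with $\langle\psi,e_i\rangle\ne0$ in \eqref{test} then gives $|\lambda_N-E|\le CR\eta$.

Let $X$ be the eigenspace of $E$. Write $\phi_N=\Pi\psi_N+h_N$, with $\psi_N\in X$ and $h_N\perp\Pi X$. The $\psi_N$ are bounded, so $\|(\cS_N-E)h_N\|\le CR\eta$. We claim that $\|h_N\|\le CR\eta$. If not, then along a subsequence the unit functions $g_N=h_N/\|h_N\|$ satisfy $\|(\cS_N-E)g_N\|\to0$. By Lemma~\ref{grid}(a) and \eqref{test}, they have a limit point that is a unit vector in $X$. But this limit point is also orthogonal to $X$, which is impossible.

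Hence $\phi_N$ is within $CR\eta$ of the unit eigenfunction $\psi_N/\|\psi_N\|$. By \eqref{match}, the left side of \eqref{rate} is at most $CR^2\eta$, as required.
\end{proof}

\subsection{Recovering the sign}

A smooth function with no zeros of infinite order is determined by its square up to a global sign \citep[see][Appendix]{Ramm}. We need a version of this fact for approximate squares, in which the control on the curvature degenerates as $\beta\to0$.

\begin{lemma}\label{sign}
Let $(E,\psi)$ be an eigenstate. Let $u_N,v_N$ be unit grid functions, defined along a sequence $N\to\infty$, such that $v_N\to\psi$ in $L^2$ and
\[
\cE(u_N)+\cE(v_N)+\|\Delta_av_N\|\le C,\qquad\dw(\mu_{u_N},\mu_{v_N})\le C\sqrt\delta .
\]
Then a subsequence of $u_N$ converges in $L^2$ to $\psi$ or to $-\psi$.
\end{lemma}

\begin{proof}
\emph{Step 1: the moduli are close.} Let $F=u_N^2-v_N^2$. Then $\|DF\|_{L^1}\le C$ and $\dw(u_N^2dx,v_N^2dx)\le C\sqrt\delta$. Convolve $F$ with a smooth kernel of width $\ell=\delta^{1/4}$. By \eqref{transl}, this changes $F$ by at most $C\ell$ in $L^1$. By the Wasserstein bound, the convolution has $L^1$ norm at most $C\sqrt\delta/\ell$. Hence
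\[
\big\||u_N|-|v_N|\big\|^2\le\|F\|_{L^1}\le C\delta^{1/4}.
\]
By \eqref{smooth}, the same bound holds for $\||\tilde u_N|-|\tilde v_N|\|^2$. By Lemma~\ref{grid}(a), we may assume that $u_N\to u$ in $L^2$. Then $u=\sigma\psi$, with $\sigma=\pm1$ almost everywhere.

\emph{Step 2: restriction to lines.} Fix a coordinate direction, and denote derivatives in that direction by primes. After passing to a subsequence, $\tilde u_N\to u$ and $\tilde v_N\to\psi$ in $L^2$ on almost every line in this direction. Consider the quantity
\begin{equation}\label{line}
\|\tilde u_N\|_{H^1}^2+\beta\|\tilde u_N''\|_{L^2}^2+\|\tilde v_N\|_{H^2}^2+\delta^{-1/4}\big\||\tilde u_N|-|\tilde v_N|\big\|_{L^2}^2 ,
\end{equation}
with all norms taken on one line. By \eqref{smooth} and Step 1, its integral over the lines is bounded. By Fatou's lemma, for almost every line it is bounded along a subsequence, which may depend on the line.

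Fix such a line and subsequence. On the line, $\tilde u_N$ converges locally uniformly to a continuous version of $u$, and $\tilde v_N\to\psi$ in $C^1_{\rm loc}$. The inequality $\sup f^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ gives
\[
\sup\big||\tilde u_N|-|\tilde v_N|\big|\le\omega:=C\delta^{1/16}.
\]

\emph{Step 3: $\sigma$ does not change at a simple zero.} By continuity, $\sigma$ is locally constant on the part of the line where $\psi\ne0$. Suppose that it changes at a point $t_0$ with $\psi(t_0)=0$ and $\psi'(t_0)\ne0$. Replacing $u_N$ by $-u_N$ if necessary, we have $u=|\psi|$ on a compact interval $J$ centred at $t_0$, on which $|\psi'|\ge2\gamma>0$. For large $N$, $|\tilde v_N'|\ge\gamma$ on $J$, and $\tilde v_N$ has a zero $t_N\to t_0$.

Put $\ell=3\omega/\gamma$. If $t\in J$ and $|t-t_N|\ge\ell$, then $|\tilde u_N(t)|\ge\gamma\ell-\omega=2\omega$. Since $\tilde u_N$ is positive at both ends of $J$, it follows that $\tilde u_N(t_N\pm\ell)\ge2\omega$. Also $\tilde u_N(t_N)\le\omega$. Therefore
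\[
2\omega\le\tilde u_N(t_N+\ell)+\tilde u_N(t_N-\ell)-2\tilde u_N(t_N)\le\ell^{3/2}\|\tilde u_N''\|_{L^2}.
\]
Thus $\beta\|\tilde u_N''\|_{L^2}^2\ge\beta/(C\delta^{1/16})$, which tends to infinity by \eqref{scales}. This contradicts the bound on \eqref{line}.

\emph{Step 4: $u$ is an eigenfunction.} On the line, $\sigma$ now extends to a locally constant function on the open set $O=\{(\psi,\psi')\ne(0,0)\}$. Set $\sigma=0$ off $O$. Since $\psi$ and $\psi'$ vanish off $O$, the functions $\sigma\psi$ and $\sigma\psi'$ are locally Lipschitz. Their derivatives are $\sigma\psi'$ and $\sigma\psi''$ almost everywhere. Hence $u''=\sigma\psi''$ in distributions on almost every line.

Because $\psi\ne0$ almost everywhere in $\R^d$, the function $\sigma=u/\psi$ is the same for every direction. Fubini's theorem and summation over the directions give
\[
\Delta u=\sigma\Delta\psi=(V-E)u .
\]
By Lemma~\ref{grid}(a), $u$ lies in the form domain of $\cS$. So $u+\psi$ and $u-\psi$ both belong to the eigenspace of $E$. Their product is zero, and a nonzero eigenfunction is nonzero almost everywhere. One of them therefore vanishes identically.
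\end{proof}

\subsection{Constructing stable configurations}\label{sec:exist}

Fix an eigenstate $(E,\psi)$, and let $\hat\psi=\Pi\psi/\|\Pi\psi\|$. For a unit grid function $\phi$, write $w(\phi)=\dw(\mu_\phi,\mu_{\hat\psi})$. The next lemma shows that adding a multiple of $w^2$ to $\cE$ removes all the directions of instability at $\hat\psi$.

\begin{lemma}\label{coercive}
There are $r,\kappa>0$ with the following property. For all large $N$ and every unit grid function $\phi=\hat\psi+h$ with $\|h\|\le r$,
\[
\cE(h)-E\|h\|^2+\kappa w(\phi)^2\ge\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $N\to\infty$ along which
\[
0<\|h\|\to0,\qquad\cE(h)\le(E+1)\|h\|^2,\qquad w(\phi)/\|h\|\to0 .
\]
By Lemma~\ref{grid}(a), we may assume that $h/\|h\|$ converges to a unit vector $g\in L^2$. For $f\in C_c^\infty(\R^d)$,
\[
\frac1{\|h\|}\int f\,d(\mu_\phi-\mu_{\hat\psi})=\int(\Pi f)\,\frac h{\|h\|}\,(2\hat\psi+h)\longrightarrow2\int fg\psi .
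\]
The left side is $O(w(\phi)/\|h\|)$, so it tends to zero. Hence $g\psi=0$, and so $g=0$ almost everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
\emph{Step 1: choice of a pair.} Among the admissible pairs with $\|\phi-\hat\psi\|\le r$, choose $(\by,\phi_N)$ to minimize $\cE(\phi)+\kappa w(\phi)^2$. For every unit grid function $\phi=\hat\psi+h$,
\begin{equation}\label{expand}
\cE(\phi)-\cE(\hat\psi)=\cE(h)-E\|h\|^2+2\langle h,(\cS_N-E)\hat\psi\rangle ,
\end{equation}
and the last term is $O(\beta\|h\|)$ by Lemma~\ref{grid}(b). Lemma~\ref{grid}(c) provides a competitor with $\|h\|^2\le3M/N$ and $w\le CRM/N$. Since $\cE(h)\le K\|h\|^2$, it follows from \eqref{scales} and \eqref{expand} that the minimum is at most $\cE(\hat\psi)+\beta^2$. Thus $h=\phi_N-\hat\psi$ satisfies
\[
\cE(h)-E\|h\|^2+\kappa w(\phi_N)^2\le\beta^2+C\beta\|h\| .
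\]
Lemma~\ref{coercive} gives $\|h\|\le C\beta$, and then $\cE(h)+\kappa w(\phi_N)^2\le C\beta^2$. In particular $\|\Delta_ah\|^2\le C\beta$. With Lemma~\ref{grid}(b), we conclude that
\begin{equation}\label{close}
\|\phi_N-\psi\|+w(\phi_N)+|\cE(\phi_N)-E|\le C\beta,\qquad\|\Delta_a\phi_N\|\le C .
\end{equation}

We now verify \eqref{suf} for this pair. Given $(\by',\phi')\in\cA$, put $m=|\by-\by'|^2/N$ and $\ell=\dw(\mu_{\phi_N},\mu_{\phi'})$. Each $|y_n-y_n'|$ is either $0$ or at least $a$, so
\begin{equation}\label{pin}
\ell\le\frac1N\sum_n|y_n-y_n'|\le\min\big(m/a,\sqrt m\big).
\end{equation}

\emph{Step 2: nearby competitors.} Suppose that $\phi'$ or $-\phi'$ is within $r$ of $\hat\psi$. Both $\cE$ and $w$ are even functions of $\phi'$. By the minimality of $\phi_N$, \eqref{close} and \eqref{pin},
\[
\cE(\phi_N)-\cE(\phi')\le\kappa\big(w(\phi')^2-w(\phi_N)^2\big)\le\kappa\big(2w(\phi_N)\ell+\ell^2\big)\le C\Big(\frac\beta\eta+\delta\Big)\frac m\delta .
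\]
By \eqref{scales}, this is at most $m/(8\delta)$ for large $N$.

\emph{Step 3: distant competitors.} Suppose that, for infinitely many $N$, some pair $(\by',\phi')$ violates \eqref{suf}. By Step 2, $\|\phi'\pm\hat\psi\|>r$ for both signs. The violation means that
\[
\cE(\phi')+\frac m{8\delta}<\cE(\phi_N)\le C .
\]
So $\cE(\phi')\le C$, and $\ell\le C\sqrt\delta$ by \eqref{pin}. In view of \eqref{close}, Lemma~\ref{sign} applies with $u_N=\phi'$ and $v_N=\phi_N$. It shows that a subsequence of the $\phi'$ converges to $\psi$ or $-\psi$, which is a contradiction.

Thus \eqref{suf} holds for all large $N$. Lemma~\ref{wells}(b) supplies the stable configuration, and \eqref{rate} follows from \eqref{match} and \eqref{close}.
\end{proof}

\subsection{Verifying the limits of the energy and the force}\label{sec:force}

\begin{proof}[Proof of Proposition~\ref{consistent}]
(a) Let $\alpha=(\by,\phi)$ be any sequence of admissible pairs with $B_\alpha(\bx)\le CN$. Then $|\bx-\by|^2/N\le C\delta$, so $\phi^2dx\to\mu$ weakly. By tightness and \eqref{transl}, $|\phi|$ converges in $L^2$ to a function $u$ with $\mu=u^2dx$. Since $\|D|\phi|\|\le\|D\phi\|$,
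\begin{equation}\label{lsc}
\liminf\|D\phi\|^2\ge I(\mu).
\end{equation}
Taking minimizing pairs and using \eqref{softmin} proves the lower bound.

For a unit function $u\in C_c^\infty$, apply Lemma~\ref{grid}(c) to $\Pi u/\|\Pi u\|$ and take $\bx=\by$. The rounding changes $\sqrt Q$ by at most $\sqrt{3KM/N}\to0$. So $\PP_\bx\to u^2dx$ and $\limsup U_N(\bx)/N\le\|\nabla u\|^2$. Density in $H^1$ and a diagonal argument give the second claim when $I(\mu)<\infty$. When $I(\mu)=\infty$, it follows from the lower bound.

(b) The pairs with $B_\alpha>\min B+1$ have total probability at most $|\cA|e^{-N^3}$, so they contribute negligibly to $\nabla U_N$ in \eqref{derivs}. It suffices to take any sequence of pairs $\alpha=(\by,\phi)$ with $B_\alpha\le\min B+1$, and to find the limit of $(N\delta)^{-1}\sum_n\xi(x_n)\cdot(x_n-y_n)$. By \eqref{lsc} and the convergence of the energy,
\begin{equation}\label{noloss}
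|\bx-\by|^2=o(N\delta),\qquad\beta\|\Delta_a\phi\|^2\to0,\qquad\|D\phi\|\to\|\nabla u\| .
\end{equation}
The first relation allows us to work instead with
\[
F_N=\frac1{N\delta}\sum_n\xi(y_n)\cdot(x_n-y_n).
\]

We compare $\alpha$ with a pair displaced along $\xi$. With $\xi$ evaluated on the grid, define the skew-symmetric operator
\[
G=G_\xi=-\tfrac12\sum_i\big(\xi_iD_i-D_i^*\xi_i\big).
\]
Let $t=a^{5/2}$. Normalize $\phi+tG\phi$ and round it by Lemma~\ref{grid}(c) to obtain $\phi'$. We have $\langle\phi,G\phi\rangle=0$, $\|G\phi\|\le C$, $Q(G\phi)\le Ca^{-2}$ and $\sqrt{KM/N}=o(t)$. Therefore
\begin{equation}\label{Qvar}
Q(\phi')=Q(\phi)+2t\langle A\phi,G\phi\rangle+o(t).
\end{equation}

Move each $y_n$ one grid step along the $i$th axis, in the direction of $\xi_i(y_n)$, with probability $t|\xi_i(y_n)|/a$ for $i=1,\dots,d$. Leave it fixed with the remaining probability. Let $\nu$ be the expected empirical distribution after this move. For $1$-Lipschitz $f$ with $f(0)=0$, evaluated on the grid, summation by parts gives
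\begin{align*}
\int f\,d(\mu_{\phi'}-\mu_\phi)&=t\sum_i\langle\xi_i\phi\,\tau_i\phi,D_if\rangle+O(Rt^2+RM/N),\\
\int f\,d(\nu-\mu_\phi)&=t\sum_i\langle\xi_i\phi^2,D_if\rangle+O(ta).
\end{align*}
Since $\|\tau_i\phi-\phi\|\le Ca$, it follows that $\dw(\nu,\mu_{\phi'})\le Cta$.

The random move gives a coupling of $\PP_\bx$ and $\nu$. For the cost $|x-y|^2/(2\delta)$, its mean cost is
\[
\frac{|\bx-\by|^2}{2N\delta}-tF_N+O(t\eta).
\]
This cost is $CR/\delta$-Lipschitz in $y\in[-R,R]^d$, so replacing $\nu$ by $\mu_{\phi'}$ adds at most $CRt\eta=o(t)$ to the optimal cost. An optimal coupling of two $N$-point empirical distributions can be realized by a permutation. Hence there is an admissible pair $(\by',\phi')$ with
\[
\frac{|\bx-\by'|^2}{2N\delta}\le\frac{|\bx-\by|^2}{2N\delta}-tF_N+o(t).
\]
Combining this with \eqref{Qvar} and $B_\alpha\le\min B+1$ gives $F_N\le2\langle A\phi,G\phi\rangle+o(1)$. The same argument for $-\xi$ gives the reverse inequality.

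It remains to compute the limit of $\langle A\phi,G\phi\rangle$. By skew-symmetry and the identity $[D_k,G_\xi]=G_{D_k\xi}\tau_k$,
\[
\langle A\phi,G\phi\rangle=\sum_k\langle D_k\phi,G_{D_k\xi}\tau_k\phi\rangle+\beta\langle\Delta_a\phi,[\Delta_a,G]\phi\rangle .
\]
Since $\|[\Delta_a,G]\phi\|\le C(\|\Delta_a\phi\|+1)$, the last term tends to zero by \eqref{noloss}. By \eqref{transl}, each translate of $D_k\phi$ by $O(a)$ is within $Ca\|\Delta_a\phi\|=o(1)$ of $\partial_k\tilde\phi$ in $L^2$. Hence
\[
2\langle A\phi,G\phi\rangle=-\int\big(2\nabla\tilde\phi\cdot(\nabla\xi)\nabla\tilde\phi+\tilde\phi\,\nabla\tilde\phi\cdot\nabla\dv\xi\big)+o(1).
\]
The integral is unchanged when $\tilde\phi$ is replaced by $|\tilde\phi|$. Finally, $|\tilde\phi|\to u$ in $L^2$, and $\limsup\|\nabla|\tilde\phi|\|\le\|\nabla u\|$ by \eqref{smooth} and \eqref{noloss}. So $|\tilde\phi|\to u$ in $H^1$, which proves \eqref{force}.
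\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Agmon(1982)]{Agmon} S. Agmon (1982). \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press.

\bibitem[Aronszajn(1957)]{Aron} N. Aronszajn (1957). A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36, 235--249.

\bibitem[Bohm(1952)]{Bohm} D. Bohm (1952). A suggested interpretation of the quantum theory in terms of ``hidden'' variables. I. \emph{Phys. Rev.} 85, 166--179.

\bibitem[Chen and Th\`anh(2023)]{CT} L. H. Y. Chen and L. V. Th\`anh (2023). Optimal bounds in normal approximation for many interacting worlds. \emph{Ann. Appl. Probab.} 33. arXiv:2006.11027.

\bibitem[Ekeland(1974)]{Eke} I. Ekeland (1974). On the variational principle. \emph{J. Math. Anal. Appl.} 47, 324--353.

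\bibitem[Gallou\"et, M\'erigot and Natale(2021)]{GMN} T. Gallou\"et, Q. M\'erigot and A. Natale (2021). Convergence of a Lagrangian discretization for barotropic fluids and porous media flow. arXiv:2105.12605.

\bibitem[Ghadimi, Hall and Wiseman(2018)]{GHW} M. Ghadimi, M. J. W. Hall and H. M. Wiseman (2018). Nonlocality in Bell's theorem, in Bohm's theory, and in many interacting worlds theorising. \emph{Entropy} 20, 567.

\bibitem[Good and Gaskins(1971)]{GG} I. J. Good and R. A. Gaskins (1971). Nonparametric roughness penalties for probability densities. \emph{Biometrika} 58, 255--277.

\bibitem[G\"orling(1999)]{Gor} A. G\"orling (1999). Density-functional theory beyond the Hohenberg--Kohn theorem. \emph{Phys. Rev. A} 59, 3359--3374.

\bibitem[Hall, Deckert and Wiseman(2014)]{HDW} M. J. W. Hall, D.-A. Deckert and H. M. Wiseman (2014). Quantum phenomena modeled by interactions between many classical worlds. \emph{Phys. Rev. X} 4, 041013.

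\bibitem[Herrmann et al.(2017)]{HHWD} H. Herrmann, M. J. W. Hall, H. M. Wiseman and D.-A. Deckert (2017). Eigenstates in the many interacting worlds approach: ground states in 1D and 2D and excited states in 1D. arXiv:1712.01918.

\bibitem[Kato(1976)]{Kato} T. Kato (1976). \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer.

\bibitem[Levy(1979)]{Levy} M. Levy (1979). Universal variational functionals of electron densities, first-order density matrices, and natural spin-orbitals and solution of the $v$-representability problem. \emph{Proc. Natl. Acad. Sci. USA} 76, 6062--6065.

\bibitem[Loomis and Sethuraman(2024)]{LS} A. Loomis and S. Sethuraman (2024). Higher energy state approximations in the `Many Interacting Worlds' model. arXiv:2401.15512.

\bibitem[McKeague and Levin(2016)]{ML} I. W. McKeague and B. Levin (2016). Convergence of empirical distributions in an interpretation of quantum mechanics. \emph{Ann. Appl. Probab.} 26, 2540--2555.

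\bibitem[McKeague, Pek\"oz and Swan(2016)]{MPS} I. W. McKeague, E. Pek\"oz and Y. Swan (2016). Stein's method, many interacting worlds and quantum mechanics. arXiv:1606.06618.

\bibitem[McKeague and Swan(2021)]{MS} I. W. McKeague and Y. Swan (2021). Stein's method and approximating the multidimensional quantum harmonic oscillator. arXiv:2105.13499.

\bibitem[Ramm(2000)]{Ramm} A. G. Ramm (2000). A non-overdetermined inverse problem of finding the potential from the spectral function. arXiv:math-ph/0011035.

\bibitem[Wallstrom(1994)]{Wall} T. C. Wallstrom (1994). Inequivalence between the Schr\"odinger equation and the Madelung hydrodynamic equations. \emph{Phys. Rev. A} 49, 1613--1617.

\end{thebibliography}

\end{document}
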